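\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Best rational and meromorphic approximants to Markov functions: Uniqueness and ratio asymptotics without the Szeg\H{o} condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

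\begin{document}

\maketitle

\begin{abstract}
Let $f$ be the Cauchy transform of a positive measure $\mu$ on $[a,b]\subset(-1,1)$, and let $\Delta_n$ be its distance, in $L^p$ of the unit circle, to the functions with at most $n$ poles in the disk. Assuming only that $\mu'>0$ a.e.\ on $[a,b]$, we prove that the best approximant is unique for all large $n$ and all $1\le p\le\infty$. We also prove that $\Delta_{n+1}/\Delta_n$ and the ratios of consecutive denominators have limits that depend only on the interval. It follows that Gonchar's $n$th root formula for the error of best uniform rational approximation holds as a ratio limit. Further consequences concern eigenvalues of Hankel matrices, optimal quadrature in Hardy spaces, and the global convergence of the iterative rational Krylov algorithm. Our results extend the uniqueness theorem of Baratchart, Stahl and Wielonsky, which requires $p=2$ and the Szeg\H{o} condition.

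\smallskip
\textbf{Keywords:} Markov function, best rational approximation, ratio asymptotics, varying measures, Hankel operator, optimal quadrature.

\smallskip
\textbf{MSC 2020:} Primary 41A20, 42C05; Secondary 30E10, 41A52, 47B35.
\end{abstract}

\tableofcontents

\section{Introduction}

A Markov function is the Cauchy transform
\[
\widehat\mu(z)=\int\frac{d\mu(x)}{z-x}
\]
of a positive measure with compact support on the real line. These functions are a basic model in rational approximation. Their approximation errors also occur as eigenvalues of positive Hankel matrices, as errors of optimal quadrature formulas, and in model reduction.

Let $\rho_n$ be the error of best uniform approximation of $\widehat\mu$ by rational functions of degree $n$ on an interval $E$ disjoint from the support. Gonchar \cite{Gon} proved that if the support is an interval $F$ and $\mu'>0$ a.e.\ on $F$, then
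\begin{equation}\label{eq:Gonchar}
\lim_{n\to\infty}\rho_n^{1/n}=r^2,
\end{equation}
where $\Cbar\setminus(E\cup F)$ is conformally equivalent to $\{r<|w|<1\}$. Extensions to regular measures are given in \cite[Chapter 6]{StTo}, and a formula of this kind for Hankel matrices goes back to Widom \cite{Wid}.

The finer asymptotic results require more of the measure. Under the Szeg\H{o} condition
\begin{equation}\label{eq:Szego}
\int_a^b\frac{\log\mu'(x)}{\sqrt{(x-a)(b-x)}}\,dx>-\infty,\qquad F=[a,b],
\end{equation}
Andersson \cite{And} found the exact order of the error. Under the same condition, Baratchart--Stahl--Wielonsky \cite{BSWerr} and Baratchart--Prokhorov--Saff \cite{BPS,BPS1} obtained strong asymptotics on the unit circle. Aptekarev \cite{Apt02} found the sharp constants on an interval for analytic weights. The recent work of Denisov--Yattselev \cite{DY} on varying weights also belongs to the Szeg\H{o} theory. For general analytic functions, ratios and products of errors have been studied on an exponential scale by Kouchekian--Prokhorov \cite{KP} and Prokhorov \cite{Pro}.

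A second problem is the uniqueness of best approximants on the circle. In the uniform norm, the best meromorphic approximant is unique by the theorem of Adamyan--Arov--Krein \cite{AAK}. In $L^2$ uniqueness can fail for infinitely many degrees, even for Markov functions \cite{BSWnon}. Baratchart--Wielonsky \cite{BW} proved it when the support is sufficiently small. Baratchart--Stahl--Wielonsky \cite{BSWuniq} proved it for large degrees under \eqref{eq:Szego}, and Baratchart--Yattselev \cite{BY} treated complex measures with a regular nonvanishing density. The proofs in \cite{BSWuniq,BY} rest on strong asymptotics and an index theorem. We know of no asymptotic uniqueness theorem without \eqref{eq:Szego}, and of none for $p\ne2,\infty$.

For orthogonal polynomials, Rakhmanov's theorem \cite{Rak} lies between root and strong asymptotics: the condition $\mu'>0$ a.e.\ implies ratio asymptotics. The goal of this paper is to show that the same condition settles both problems above. It gives uniqueness for large degrees in every $L^p$, and it allows one to replace $\rho_n^{1/n}$ by $\rho_{n+1}/\rho_n$ in \eqref{eq:Gonchar}.

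The method is taken from the work of L\'opez-Garc\'ia and L\'opez Lagomasino \cite{LL} on Nikishin systems on star-like sets, and it originates with Aptekarev--L\'opez Lagomasino--Rocha \cite{ALR}. Interlacing of zeros makes the ratios a normal family. Asymptotics for varying measures turn any limit into a solution of a boundary value problem, and that problem has only one solution. In our setting the denominator is orthogonal with respect to a measure that depends on the denominator itself, and we have no a priori bound for the quotient of two such polynomials. We therefore apply the method also to infinitesimal variations of the weight. The homogeneous boundary value problem then shows that the polynomial problem is a contraction at every sufficiently large \emph{finite} degree. Fixed point arguments for coupled orthogonality relations have been used in the Szeg\H{o} class by Aptekarev \cite{Apt99} and Gonz\'alez Ricardo--L\'opez Lagomasino \cite{GL}, who also exploit the contractivity of a limiting map of Szeg\H{o} functions.

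Section~\ref{sec:pre} contains the definitions and the known results that we use, and Section~\ref{sec:main} the statements of our results. In Section~\ref{sec:extremal} we reduce best approximation to orthogonality relations. Uniqueness is proved in Section~\ref{sec:unique}, and ratio asymptotics in Section~\ref{sec:ratio}.

\section{Preliminaries}\label{sec:pre}

\subsection{Best approximants and critical pairs}

Let $\D$ be the unit disk, $\T$ its boundary, and $m$ the normalized arc length on $\T$. We fix
\[
F=[a,b]\subset(-1,1),\qquad F^*=\{1/x:x\in F\}\subset\Cbar,\qquad s=\max(|a|,|b|).
\]
Throughout, $\mu$ is a finite positive measure whose support is an infinite subset of $F$, and $f=\widehat\mu$. The main results assume that
\begin{equation}\label{eq:R}
\mu'>0\quad\text{a.e.\ on }F.
\end{equation}
No condition is placed on the singular part of $\mu$.

Let $1\le p\le\infty$, let $p'$ be the conjugate exponent, and put $\gamma=1-2/p\in[-1,1]$. We denote by $H^p_n$ the set of quotients $h/B$, where $h$ is in the Hardy space $H^p$ and $B$ is a Blaschke product of degree at most $n$. Set
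\[
\Delta_n=\Delta_n(\mu)=\inf\{\|f-g\|_p:g\in H^p_n\},
\]
the norm being that of $L^p(m)$. A function that attains the infimum is a \emph{best approximant}. For $p=2$ a best approximant is rational and vanishes at infinity, because $f$ and the polar part of $g$ are orthogonal to $H^2$.

We use two classical facts \cite[Chapter IV]{Gar}. First, a continuous function $u$ on $\T$ has exactly one nearest element in $H^p$, and
\begin{equation}\label{eq:duality}
\dist_{L^p}(u,H^p)=\sup\Big\{\Big|\frac1{2\pi i}\int_\T uh\,dz\Big|:h\in H^{p'},\ \|h\|_{p'}\le1\Big\}.
\end{equation}
Second, outer functions of norm one are extreme points of the unit ball of $H^1$.

Let $\mathcal M$ be the class of functions $\varphi(z)=\int(1-xz)^{-1}d\tau(x)$, where $\tau$ is a probability measure on $F$. They satisfy
\begin{equation}\label{eq:Mbound}
\tfrac12<\RE\varphi(z)\le|\varphi(z)|\le(1-s|z|)^{-1},\qquad |z|<1/s.
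\end{equation}
Their powers and logarithms are principal branches. For a real monic polynomial $q$ of degree $n$ we write $\wt q(z)=z^nq(1/z)$.

\begin{definition}\label{def:crit}
Let $q$ be monic of degree $n$ with zeros in $F$, let $B=q/\wt q$, and let $\varphi\in\mathcal M$. We call $(q,\varphi)$ a \emph{critical pair} of degree $n$ if
\begin{gather}
\int x^kq(x)\,\frac{\varphi^\gamma(x)}{\wt q^{\,2}(x)}\,d\mu(x)=0,\qquad k=0,\dots,n-1,\label{eq:crit1}\\
\varphi(z)=\frac1M\int\frac{B^2(x)\varphi^\gamma(x)}{1-xz}\,d\mu(x),\qquad M=\int B^2\varphi^\gamma\,d\mu.\label{eq:crit2}
\end{gather}
The function $g$ \emph{attached} to the pair is defined by
\begin{equation}\label{eq:error}
f(z)-g(z)=\frac1{B^2(z)\varphi^\gamma(z)}\int\frac{B^2(x)\varphi^\gamma(x)}{z-x}\,d\mu(x)=\frac{M\,\varphi(1/z)}{z\,B^2(z)\,\varphi^\gamma(z)}.
\end{equation}
\end{definition}

With $w=\varphi^\gamma/\wt q^{\,2}$, the relations \eqref{eq:crit1} give
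\[
q(z)w(z)g(z)=\int\frac{q(z)w(z)-q(x)w(x)}{z-x}\,d\mu(x).
\]
Hence $qg$ is analytic in $|z|<1/s$, and $g\in H^p_n$. On $\T$ we have $|f-g|=M|\varphi|^{2/p}$, so
\begin{equation}\label{eq:errnorm}
\|f-g\|_p=M\,\|\varphi\|_2^{2/p}\ge M.
\end{equation}

\subsection{The conformal map and a seminorm}

Let $\Phi$ be the conformal map of $\D\setminus F$ onto an annulus $\{r<|w|<1\}$ with $\Phi(1)=1$. By reflection it maps $\Cbar\setminus(F\cup F^*)$ onto $\{r<|w|<1/r\}$, and
\[
\Phi(\bar z)=\overline{\Phi(z)},\qquad \Phi(1/z)=1/\Phi(z).
\]
The equilibrium measure of the condenser $(F,\T)$ is the probability measure
\[
d\omega_*(x)=\frac{\mathrm{const}\cdot dx}{\sqrt{(x-a)(b-x)(1-ax)(1-bx)}},\qquad x\in F,
\]
and its Green potential in $\D$ is $-\log|\Phi|$. Equivalently,
\begin{equation}\label{eq:G}
\Phi(z)=\frac{G(z)}{zG(1/z)},\qquad\text{where}\quad G(z)=\exp\int\log(z-t)\,d\omega_*(t).
\end{equation}

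The boundary function $x(\theta)=\Phi^{-1}(re^{i\theta})$ is even and maps $[0,\pi]$ homeomorphically onto $F$. For a real continuous function $Y$ on $F$ we write
\[
Y(x(\theta))\sim\sum_{k\ge0}y_k\cos k\theta,\qquad\|Y\|=\sum_{k\ge1}k|y_k|.
\]
This seminorm vanishes exactly on the constants. The set $\{Y:y_0=0,\ \|Y\|\le1\}$ is bounded and Lipschitz in $\theta$, hence precompact in $C(F)$.

If $Y$ is analytic in $\D$ and real on $F$, then $y_k/(2r^k)$ is the $k$th Laurent coefficient of $Y\circ\Phi^{-1}$ for $k\ge1$. Therefore
\begin{equation}\label{eq:normbound}
\|Y\|\le C_0\sup_\D|Y|,\qquad C_0=2\sum_{k\ge1}kr^k.
\end{equation}
In particular, by \eqref{eq:Mbound},
\[
A:=\sup\{\|\log\varphi\|:\varphi\in\mathcal M\}<\infty.
\]

\subsection{Szeg\H{o} functions and varying measures}

Put $c=(a+b)/2$ and $\alpha=(b-a)/4$. Let $D(z)=\sqrt{(z-a)(z-b)}\sim z$ at infinity, and set
\[
\psi(z)=\frac{z-c+D(z)}2,\qquad\text{so that}\qquad\frac{\alpha^2}{\psi(z)}=\frac{z-c-D(z)}2.
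\]
The boundary values of $|\psi|$ on $F$ equal $\alpha$. Let $\omega$ be the arcsine distribution on $F$. For real $Y\in C(F)$ define
\[
S[Y](z)=D(z)\int\frac{Y(x)}{z-x}\,d\omega(x),\qquad z\in\Cbar\setminus F.
\]
Then $S[Y](\infty)=\int Y\,d\omega$, and $\RE S[Y]$ solves the Dirichlet problem in $\Cbar\setminus F$ with boundary values $Y$. Thus $e^{-S[Y]/2}$ is the Szeg\H{o} function of the weight $e^Y$.

We need one asymptotic result from the literature. It is a special case of \cite[Theorem 1]{BCL}; see also \cite{CL}.

\begin{theorem}\label{thm:varying}
Assume \eqref{eq:R}. Let $w_n$ be real polynomials of degree at most $2n$, positive on $F$, whose zeros remain at a positive distance from $F$. Let $h_n$ be positive continuous functions that converge uniformly on $F$ to a positive function. Let $\pi_{n,k}$ be the monic orthogonal polynomial of degree $k$ for $h_n\,d\mu/w_n$. Then for each fixed $j\in\mathbb Z$,
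\[
\lim_{n\to\infty}\frac{\pi_{n,n+j+1}(z)}{\pi_{n,n+j}(z)}=\psi(z),
\]
uniformly on compact subsets of $\C\setminus F$.
\end{theorem}

\section{Main results}\label{sec:main}

Our first result concerns uniqueness. It is proved in Section~\ref{sec:unique}.

\begin{theorem}\label{thm:unique}
Assume \eqref{eq:R}. There is an integer $n_0$, depending only on $\mu$, with the following property. For all $n\ge n_0$ and all $1\le p\le\infty$ there is exactly one critical pair $(q_n,\varphi_n)$ of degree $n$. The function $g_n$ attached to it is the only best approximant to $f$ in $H^p_n$.
\end{theorem}

The proof gives no explicit value of $n_0$. The theorem does not extend to supports made of two intervals; see Remark~\ref{rem:two}.

The next theorem is the analogue of Rakhmanov's theorem for best approximation. Limits of functions are uniform on compact subsets of the sets indicated.

\begin{theorem}\label{thm:ratio}
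Assume \eqref{eq:R} and let $1\le p\le\infty$. Then
\begin{gather}
\lim_{n\to\infty}\frac{\Delta_{n+1}}{\Delta_n}=r^2,\label{eq:ratioDelta}\\
\lim_{n\to\infty}\frac{q_{n+1}(z)}{q_n(z)}=G(z),\qquad z\in\C\setminus F,\label{eq:ratioq}\\
\lim_{n\to\infty}\frac{f(z)-g_{n+1}(z)}{f(z)-g_n(z)}=\frac{r^2}{\Phi^2(z)},\qquad z\in\overline\D\setminus F.\label{eq:ratioerr}
\end{gather}
\end{theorem}

We pass now to Hankel matrices and to approximation by rational functions.

\begin{corollary}\label{cor:rational}
The following statements hold.
\begin{itemize}
\item[1)] Assume \eqref{eq:R}. The eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$ of the Hankel matrix $\big(\int x^{j+k}d\mu\big)_{j,k\ge0}$ satisfy $\lambda_{n+1}/\lambda_n\to r^2$.
\item[2)] Assume \eqref{eq:R}. Formula \eqref{eq:ratioDelta} remains valid if $H^p_n$ is replaced by the rational functions of degree at most $n$ with all poles in $\D$.
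\item[3)] Let $\sigma$ be a finite positive measure on a compact interval $J\subset\mathbb R$, with $\sigma'>0$ a.e.\ on $J$. Let $E$ be disjoint from $J$. Suppose that $E$ is either a compact real interval, or the closure of a bounded domain that is symmetric about $\mathbb R$ and bounded by an analytic Jordan curve. Let $\rho_n$ be the error of best uniform approximation of $\widehat\sigma$ on $E$ by rational functions of degree at most $n$, with real coefficients in the first case. Then
\[
\lim_{n\to\infty}\frac{\rho_{n+1}}{\rho_n}=r^2,
\]
where $\Cbar\setminus(E\cup J)$ is conformally equivalent to $\{r<|w|<1\}$.
\end{itemize}
\end{corollary}

There is also a relative asymptotic formula.

\begin{corollary}\label{cor:relative}
Assume \eqref{eq:R}. For $1\le p\le\infty$ and real $u\in C(F)$,
\[
\lim_{n\to\infty}\frac{\Delta_n(e^u\mu)}{\Delta_n(\mu)}=\exp\int u\,d\omega_*.
\]
\end{corollary}

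The last corollary gives two consequences of uniqueness and of its proof. Put
\begin{equation}\label{eq:kappa}
\kappa=\frac{2r^2}{1+r^4}<1.
\end{equation}

\begin{corollary}\label{cor:algo}
Assume \eqref{eq:R}.
\begin{itemize}
\item[1)] For $n\ge n_0$ and $1\le p\le\infty$, exactly one quadrature formula $\sum_{j=1}^nA_jh(\xi_j)$ with distinct nodes in $\D$ minimizes the worst-case error for $\int h\,d\mu$ over the unit ball of $H^{p'}$. Its nodes are the zeros of $q_n$, and its error is $\Delta_n$.
\item[2)] Let $p=2$. Let $Q_0$ be any real monic polynomial of degree $n$ with zeros in $\D$, and let $Q_{k+1}$ be the monic orthogonal polynomial of degree $n$ for $d\mu/\wt Q_k^2$. For each $\varepsilon>0$ there are constants $n_1$ and $C$, independent of $Q_0$, such that
\[
\max_\T|\log(Q_k/q_n)|\le Cn(\kappa+\varepsilon)^k,\qquad n\ge n_1,\quad k\ge2.
\]
\end{itemize}
\end{corollary}

In part 2), $Q_{k+1}$ is the denominator of the rational function that interpolates $f$ doubly at the reflections of the zeros of $Q_k$. The iteration is therefore the discrete-time form of the iterative rational Krylov algorithm \cite{GAB}. Local convergence of that algorithm for symmetric systems was proved in \cite{FBG}. Here the convergence is global, once the degree is large.

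\section{Analysis of the extremal problem and some consequences}\label{sec:extremal}

In this section \eqref{eq:R} is not assumed. The reduction to Blaschke products and the orthogonality relations are known in essence; see \cite{And,BPS,BPS1}, and \cite{BS} for $p\ge2$. We give a proof because we need to describe \emph{every} best approximant, for every $p$.

For a nonzero positive measure $\sigma$ on $F$ let
\[
N(\sigma)=\sup\Big\{\Big|\int h\,d\sigma\Big|:h\in H^{p'},\ \|h\|_{p'}\le1\Big\}.
\]
We write $h^\#(z)=\overline{h(\bar z)}$ and $\beta_\xi(z)=(z-\xi)/(1-\bar\xi z)$.

\begin{lemma}\label{lem:N}
The following properties hold.
\begin{itemize}
\item[1)] There is exactly one $h_\sigma$ in the unit ball of $H^{p'}$ with $\int h_\sigma d\sigma=N(\sigma)$. It is outer and positive on $(-1,1)$. Moreover, $\int|h|\,d\sigma\le N(\sigma)\|h\|_{p'}$ for all $h\in H^{p'}$.
\item[2)] Let $u_t\ge0$ be continuous on $F$, with $u_0\mu\ne0$ and $u_t=u_0+t\dot u+o(t)$ uniformly as $t\to0^+$. Then
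\[
N(u_t\mu)=N(u_0\mu)+t\int h_{u_0\mu}\,\dot u\,d\mu+o(t).
\]
\item[3)] There is $\phi\in H^\infty$, positive on $(-1,1)$ and with $\|\phi\|_2=1$, such that $h_\sigma=\phi^{1+\gamma}$ on $F$ and
\begin{equation}\label{eq:eigen}
N(\sigma)\,\phi(z)=\int\frac{\phi^\gamma(x)}{1-xz}\,d\sigma(x),\qquad z\in\D.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
1) Extremal functions exist by Montel's theorem. Given $h\ne0$ with outer factor $h_o$, let $h_1=(h_oh_o^\#)^{1/2}$ be the branch that is positive on $(-1,1)$. The Cauchy--Schwarz inequality gives $\|h_1\|_{p'}\le\|h\|_{p'}$. On $F$ we have $h_1=|h_o|\ge|h|$, with strict inequality unless $h$ is outer. This proves the last assertion, and it shows that every extremal function is outer.

The extremal functions form a convex subset of the unit sphere. This set is a single point: by strict convexity if $1<p'<\infty$, because its elements are extreme points of the ball if $p'=1$, and by the maximum principle if $p'=\infty$. Since $h_1$ is extremal whenever $h$ is, $h_\sigma$ is positive.

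2) Put $h_t=h_{u_t\mu}$. Then
\[
\int h_0(u_t-u_0)\,d\mu\le N(u_t\mu)-N(u_0\mu)\le\int h_t(u_t-u_0)\,d\mu.
\]
By normality and part 1), $h_t\to h_0$ uniformly on $F$, and the claim follows.

3) Let $\eta=h_\sigma\sigma/N(\sigma)$, a probability measure. Let $\phi$ be the outer function with $\phi(0)>0$ and
\[
|\phi(\zeta)|^2=\int\frac{1-x^2}{|\zeta-x|^2}\,d\eta(x),\qquad\zeta\in\T.
\]
Then $\phi^{\pm1}\in H^\infty$, $\phi=\phi^\#$ and $\|\phi\|_2=1$. By the Poisson formula,
\begin{equation}\label{eq:sweep}
\int k\,d\eta=\int k\,|\phi|^2\,dm,\qquad k\in H^\infty.
\end{equation}
If $p'=\infty$, then $h_\sigma=1=\phi^{1+\gamma}$. If $p'<\infty$ and $k$ is a polynomial, part 1) gives
\[
\int h_\sigma e^{t\RE k}\,d\sigma\le N(\sigma)\,\|h_\sigma e^{tk}\|_{p'},\qquad t\in\mathbb R,
\]
with equality at $t=0$. Differentiating there and using \eqref{eq:sweep}, we obtain $|h_\sigma|^{p'}=|\phi|^2$ a.e.\ on $\T$. Hence $h_\sigma=\phi^{2/p'}=\phi^{1+\gamma}$.

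Finally, take $k(\zeta)=1/(\phi(\zeta)(1-z\zeta))$ in \eqref{eq:sweep}. The right-hand side equals $\phi^\#(z)=\phi(z)$, which gives \eqref{eq:eigen}.
\end{proof}

\begin{proposition}\label{prop:char}
We have
\begin{equation}\label{eq:minB}
\Delta_n=\min_BN(|B|^2\mu),
\end{equation}
the minimum being over Blaschke products of degree at most $n$. Up to a unimodular factor, each minimizer is $B=q/\wt q$ for a critical pair $(q,\varphi)$ of degree $n$, and $h_{B^2\mu}$ is proportional to $\varphi^{1+\gamma}$. The functions attached to these pairs are precisely the best approximants, and each has exactly $n$ poles in $\D$.
\end{proposition}

\begin{proof}
Let $d_n$ be the infimum in \eqref{eq:minB}. For $g=h/B\in H^p_n$ and $k\in H^{p'}$,
\[
\frac1{2\pi i}\int_\T(f-g)BB^\#k\,dz=\int|B|^2k\,d\mu.
\]
By H\"older's inequality,
\begin{equation}\label{eq:lower}
\|f-g\|_p\ge N(|B|^2\mu)\ge d_n.
\end{equation}

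\emph{Location of the zeros.} By Lemma~\ref{lem:N}, part 1), $N(|B|^2\mu)$ decreases strictly if $|B|$ decreases strictly on $F$ outside a finite set. This happens when a zero is added. It also happens when a zero $\xi\notin F$ is replaced by its hyperbolically nearest point on the geodesic segment $F$, since this shortens its hyperbolic distance to every point of $F$. By compactness of $F^n$, the infimum is attained. Every minimizer has the form $B=q/\wt q$, up to a unimodular factor, with $n$ zeros in $F$.

These zeros are simple. Otherwise write $B=y^2B_1$ with $y=\beta_\xi$, and replace $y^2$ by $(y^2-t)/(1-ty^2)$ with $t>0$. In Lemma~\ref{lem:N}, part 2), we then have $\dot u=-2y^2(1-y^4)B_1^2$, so $N$ decreases. This is a contradiction.

\emph{Orthogonality.} Let $\phi$ correspond to $\sigma=B^2\mu$ as in Lemma~\ref{lem:N}, and put $d\tau=B^2\phi^\gamma d\mu$. Moving a zero $\xi$ along the real axis in both directions, we obtain
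\[
\int k_\xi\,\phi\,d\tau=0,\qquad k_\xi(x)=\frac1{x-\xi}-\frac x{1-\xi x}.
\]
Insert \eqref{eq:eigen}, symmetrize, and use the identity
\[
\frac{k_\xi(x)+k_\xi(y)}{1-xy}=\frac1{(x-\xi)(1-\xi y)}+\frac1{(y-\xi)(1-\xi x)}.
\]
The result is
\[
0=\iint\frac{k_\xi(x)}{1-xy}\,d\tau(x)\,d\tau(y)=\int\frac{d\tau(x)}{x-\xi}\int\frac{d\tau(y)}{1-\xi y}.
\]
The second factor is positive, so the first one vanishes. The $n$ polynomials $q(x)/(x-\xi)$ span the polynomials of degree less than $n$. Hence \eqref{eq:crit1} holds with $\varphi=\phi/\phi(0)$. Formula \eqref{eq:eigen} shows that $\varphi\in\mathcal M$ and that \eqref{eq:crit2} holds with $M=d_n\phi(0)^{2/p}$.

\emph{Conclusion.} Since $\|\varphi\|_2=1/\phi(0)$, formula \eqref{eq:errnorm} shows that the attached function $g$ has error $d_n$. Thus $\Delta_n=d_n$, and $g$ is a best approximant.

Conversely, let $h/B$ be a best approximant. By \eqref{eq:lower}, $B$ is a minimizer, so it has degree exactly $n$. Let $g$ be attached to the corresponding pair. Both $h$ and $Bg$ are nearest elements to $Bf$ in $H^p$, so $h/B=g$.
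\end{proof}

The next lemma shows that the analytic part of a best approximant is negligible, as in the Carath\'eodory--Fej\'er method \cite{TG}.

\begin{lemma}\label{lem:CF}
Let $g$ be a best approximant in $H^p_n$, let $\Pi$ be the sum of its principal parts in $\D$, and let $1<t<1/s$. There are $C$ and $\delta<1$, depending only on $F$ and $t$, such that
\[
\max_{|z|=t}|f-g|\le C\delta^n\Delta_n,\qquad\max_{\overline\D}|g-\Pi|\le C\delta^n\Delta_n.
\]
\end{lemma}

\begin{proof}
For $|z|=t$ and $\xi\in F$, the numbers $|\beta_\xi(z)|$ are bounded below by a constant greater than one. The first estimate therefore follows from \eqref{eq:error}, \eqref{eq:errnorm} and \eqref{eq:Mbound}.

The function $f-\Pi$ is analytic outside $F$ and vanishes at infinity, while $g-\Pi$ is analytic in $|z|<1/s$. Hence $g-\Pi$ is the Cauchy integral of $g-f$ over $|z|=t$. This gives the second estimate.
\end{proof}

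\begin{remark}\label{rem:two}
A symmetry argument of the kind used in \cite{BSWnon} shows that a gap in the support can destroy uniqueness. Let $p=2$, and let $\mu$ be Lebesgue measure on $[-0.91,-0.9]\cup[0.9,0.91]$. Suppose that $n$ is odd and the best approximant is unique. Then the minimizer in \eqref{eq:minB} is $zB_1$ with $B_1$ even.

Normalize $\sigma=B_1^2\mu$ to have mass one on each interval. For $p=2$ we have $N(\nu)^2=\iint(1-xy)^{-1}d\nu(x)\,d\nu(y)$. Therefore
\[
N(x^2\sigma)^2\ge\frac{2(0.9)^4}{1-(0.9)^2}>6.9,\qquad N(\beta_{0.91}^2\sigma)^2\le\frac{(1.004)^2}{1-(0.91)^2}<6.
\]
This contradicts minimality. So uniqueness fails for every odd $n$.
\end{remark}

\section{Uniqueness of the critical pairs}\label{sec:unique}

From now on we assume \eqref{eq:R}.

\subsection{Interlacing and a convex class of weights}

For real $V\in C(F)$, let $\pi_k[V]$ and $P_k[V]$ be the monic and the orthonormal polynomials of degree $k$ for $e^Vd\mu$. Set
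\[
M_k[V]=\int\pi_k[V]^2e^Vd\mu,\qquad\varphi_k[V](z)=\int\frac{P_k[V]^2(x)\,e^{V(x)}}{1-xz}\,d\mu(x)\in\mathcal M,
\]
and define
\[
T_kV=\gamma\log\varphi_k[V]-2\log\wt\pi_k[V].
\]
This function is analytic in $|z|<1/s$ and vanishes at $0$. It does not change when a constant is added to $V$.

If $(q,\varphi)$ is a critical pair of degree $n$ and $V=\gamma\log\varphi-2\log\wt q$, then Definition~\ref{def:crit} says that
\begin{equation}\label{eq:fixed}
\pi_n[V]=q,\qquad\varphi_n[V]=\varphi,\qquad M_n[V]=M,\qquad T_nV=V.
\end{equation}

\begin{definition}
Let $\V_n$ be the convex set of functions on $F$ of the form
\[
-\int\log(1-tx)\,d\nu(t)+Y(x),
\]
where $\nu$ is a positive measure on $F$ of mass $2n$, and $\|Y\|\le3A$.
\end{definition}

\begin{lemma}\label{lem:interlace}
For every real $V\in C(F)$, both $T_nV$ and $T_{n+1}V$ belong to $\V_n$, and
\[
\|T_{n+1}V-T_nV\|\le4A.
\]
\end{lemma}

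\begin{proof}
For the first assertion, let $\nu$ have mass $2$ at each of $n$ zeros of the orthogonal polynomial. In the case of $T_{n+1}V$, the remaining zero $\xi$ contributes $-2\log(1-\xi x)$, whose seminorm is at most $2A$.

The zeros of $\pi_n[V]$ and $\pi_{n+1}[V]$ interlace. Hence
\[
\frac{\pi_n[V](z)}{\pi_{n+1}[V](z)}=\sum_i\frac{c_i}{z-x_i},\qquad x_i\in F,\quad c_i>0,\quad\sum_ic_i=1.
\]
This means that $\wt\pi_n[V]/\wt\pi_{n+1}[V]\in\mathcal M$. The estimate now follows from the definition of $A$.
\end{proof}

\begin{lemma}\label{lem:asymp}
Let $W_n\in\V_n$ be arbitrary, and let $\pi_k$, $P_k$, $M_k$ correspond to $W_n$. For fixed $i,j\in\mathbb Z$ and $u\in C(F)$, as $n\to\infty$,
\begin{gather}
\frac{\pi_{n+j+1}(z)}{\pi_{n+j}(z)}\to\psi(z),\quad z\in\C\setminus F,\qquad\qquad\frac{M_{n+j+1}}{M_{n+j}}\to\alpha^2,\label{eq:as1}\\
\int uP_{n+i}P_{n+j}\,e^{W_n}d\mu\to\frac1\pi\int_0^\pi u(c+2\alpha\cos\vartheta)\cos((i-j)\vartheta)\,d\vartheta.\label{eq:as2}
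\end{gather}
The last limit is uniform for $u$ in precompact subsets of $C(F)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a measure that represents $W_n$. Split it into $2n$ probability measures carried by the intervals $[t_{l-1},t_l]$, where $a=t_0\le\dots\le t_{2n}=b$. Put $w_n(z)=\prod_{l=1}^{2n}(1-t_lz)$. Its zeros lie in $F^*$, and
\[
\Big|\log w_n(z)-\int\log(1-tz)\,d\nu(t)\Big|\le\frac{b-a}{1-s},\qquad|z|\le1.
\]
By \eqref{eq:normbound}, $e^{W_n}$ is a constant multiple of $h_n/w_n$, where the functions $\log h_n$ lie in a fixed precompact subset of $C(F)$. Every subsequence thus has a further subsequence to which Theorem~\ref{thm:varying} applies. This proves the first limit in \eqref{eq:as1}.

Divide the recurrence relation
\[
z\pi_k=\pi_{k+1}+c_k\pi_k+\alpha_k^2\pi_{k-1},\qquad\alpha_k^2=M_k/M_{k-1},
\]
by $\pi_k$, and use $z-\psi=c+\alpha^2/\psi$ at two different points. We obtain $c_{n+j}\to c$ and $\alpha_{n+j}\to\alpha$ for every fixed $j$.

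If $u$ is a polynomial, the integral in \eqref{eq:as2} is an entry of $u(\mathcal J)$, where $\mathcal J$ is the Jacobi matrix. This entry involves only boundedly many coefficients with indices near $n$. It therefore tends to the corresponding entry for the two-sided constant matrix, which is the right-hand side of \eqref{eq:as2}. The measures $P_{n+i}P_{n+j}e^{W_n}\mu$ have total variation at most one, so the remaining assertions follow by approximation.
\end{proof}

In particular,
\begin{equation}\label{eq:philimit}
\varphi_n[W_n](z)\to\varphi_\infty(z):=\frac1{\sqrt{(1-az)(1-bz)}},\qquad z\in\C\setminus F^*.
\end{equation}

\subsection{Variation of the weight}

The following proposition is the main estimate of the paper. Relative asymptotics of the usual kind compare two weights whose quotient converges, with an error $o(1)$. Here the error is proportional to $\|W-V\|$, however small or large this number is.

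\begin{proposition}\label{prop:variation}
Let $K\subset\Cbar\setminus F$ be compact. There is a sequence $\epsilon_n\to0$, depending only on $\mu$ and $K$, such that for all $V,W\in\V_n$, with $Y=W-V$,
\begin{align}
\Big|\log\frac{M_n[W]}{M_n[V]}-\int Y\,d\omega\Big|&\le\epsilon_n\|Y\|,\label{eq:varM}\\
\sup_K\Big|\log\frac{\pi_n[W]}{\pi_n[V]}+\frac{S[Y]-S[Y](\infty)}2\Big|&\le\epsilon_n\|Y\|,\label{eq:varpi}\\
\sup_{\overline\D}\Big|\log\frac{\varphi_n[W]}{\varphi_n[V]}\Big|&\le\epsilon_n\|Y\|.\label{eq:varphi}
\end{align}
In \eqref{eq:varpi} the logarithm is the branch that vanishes at infinity.
\end{proposition}

\begin{proof}
The left-hand sides do not change when a constant is added to $W$, so we may assume $y_0=0$. The segment $V+tY$, $0\le t\le1$, lies in $\V_n$. All the quantities involved are smooth in $t$, and their derivatives are linear in the direction $Y$. It is enough to estimate these derivatives and integrate in $t$.

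Accordingly, take arbitrary base points $W_n\in\V_n$ and arbitrary directions $Y=Y_n$ in the precompact set $\{y_0=0,\ \|Y\|\le1\}$. We must show that the three derivatives differ by $o(1)$ from the values that appear in \eqref{eq:varM}--\eqref{eq:varphi}.

Let a dot denote the derivative at $W_n$ in the direction $Y$. Put $d\tau=e^{W_n}d\mu$ and $\langle u\rangle_{jk}=\int uP_jP_k\,d\tau$. Differentiating the orthonormality relations, we find
\begin{equation}\label{eq:Pdot}
\dot P_n=-\sum_{k<n}\langle Y\rangle_{nk}P_k-\tfrac12\langle Y\rangle_{nn}P_n.
\end{equation}

\emph{The norms.} Comparison of leading coefficients in \eqref{eq:Pdot} and then \eqref{eq:as2} give
\[
\dot M_n/M_n=\langle Y\rangle_{nn}=\int Y\,d\omega+o(1).
\]
This proves \eqref{eq:varM}.

\emph{The polynomials.} By \eqref{eq:Pdot} and the Christoffel--Darboux formula,
\begin{align*}
\frac{\dot\pi_n(z)}{\pi_n(z)}&=-\sum_{k<n}\langle Y\rangle_{nk}\frac{P_k(z)}{P_n(z)}\\
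&=-\int\Big(\alpha_nP_{n-1}(x)P_n(x)-\alpha_n^2\frac{\pi_{n-1}(z)}{\pi_n(z)}P_n^2(x)\Big)\frac{Y(x)}{z-x}\,d\tau(x).
\end{align*}
The functions $x\mapsto Y(x)/(z-x)$, $z\in K$, range over a precompact subset of $C(F)$. Also, $\pi_{n-1}/\pi_n\to1/\psi$ uniformly on $K$; near infinity this follows from the maximum principle. By Lemma~\ref{lem:asymp}, the last expression equals
\[
-\int\Big(\frac{x-c}2-\frac{z-c-D(z)}2\Big)\frac{Y(x)}{z-x}\,d\omega(x)+o(1)=-\frac{S[Y](z)-S[Y](\infty)}2+o(1),
\]
uniformly on $K$. This proves \eqref{eq:varpi}.

\emph{The functions $\varphi_n$.} Let $u\in C(F)$. Polynomials are dense in $L^2(\tau)$, so \eqref{eq:Pdot} and Parseval's identity give
\begin{equation}\label{eq:cancel}
\Big(\int uP_n^2\,d\tau\Big)^{\textstyle\cdot}=\int uYP_n^2\,d\tau+2\int uP_n\dot P_n\,d\tau=\sum_{k>n}\langle u\rangle_{nk}\langle Y\rangle_{nk}-\sum_{k<n}\langle u\rangle_{nk}\langle Y\rangle_{nk}.
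\end{equation}
By the Cauchy--Schwarz and Bessel inequalities, the modulus of this expression is at most $\sup_F|u|\,\sup_F|Y|$.

If $u$ is a polynomial, only the indices $k=n\pm j$ with $1\le j\le\deg u$ contribute. The right-hand side of \eqref{eq:as2} is even in $i-j$, so the terms $n+j$ and $n-j$ cancel up to $o(1)$. By approximation, \eqref{eq:cancel} tends to zero uniformly for $u$ in precompact subsets of $C(F)$. Taking $u(x)=1/(1-xz)$ with $|z|\le1$, and using \eqref{eq:Mbound}, we obtain \eqref{eq:varphi}.
\end{proof}

\subsection{The homogeneous boundary value problem}

For real $Y\in C(F)$ put
\[
\Lambda Y(z)=S[Y](1/z)-S[Y](\infty),\qquad z\in\overline\D.
\]
The equation $Y=\Lambda Y+\mathrm{const}$ on $F$ asks for a harmonic function in $\Cbar\setminus F$ whose values at $x\in F$ and at $1/x$ differ by a constant. The next lemma is a quantitative form of the statement that only constants solve this problem.

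\begin{lemma}\label{lem:Lambda}
If $\|Y\|<\infty$, then $\|\Lambda Y\|\le\kappa\|Y\|$, with $\kappa$ as in \eqref{eq:kappa}.
\end{lemma}

\begin{proof}
For $k\ge1$ define $C_k$ on $F$ by $C_k(x(\theta))=\cos k\theta$, and let
\[
\Psi_k=(r\Phi)^k+(r\Phi)^{-k}.
\]
At the point $1/x(\theta)\in F^*$ the boundary values of $r\Phi$ are $e^{\pm i\theta}$. Hence $\Psi_k$ takes the value $2\cos k\theta$ from both sides, and it extends analytically to $\Cbar\setminus F$.

At $x(\theta)\in F$ the boundary value of $\RE\Psi_k$ is $(r^{2k}+r^{-2k})\cos k\theta$. Since $\Psi_k$ is real on the real axis outside $F$, it follows that $S[C_k]=\Psi_k/(r^{2k}+r^{-2k})$. Therefore, on $F$,
\[
\Lambda C_k=\frac2{r^{2k}+r^{-2k}}\,C_k+\mathrm{const}.
\]
The largest of these multipliers is $\kappa$. The series $Y=y_0+\sum y_kC_k$ converges uniformly, $\Lambda$ is continuous on $C(F)$, and $\Lambda1=0$. The lemma follows.
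\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

Let $V,W\in\V_n$ and $Y=W-V$. Then
\[
(T_nW-T_nV)(z)=\gamma\log\frac{\varphi_n[W](z)}{\varphi_n[V](z)}-2\log\frac{\pi_n[W](1/z)}{\pi_n[V](1/z)}.
\]
Apply Proposition~\ref{prop:variation} with $K=\Cbar\setminus\D$. It shows that this function differs from $\Lambda Y$ by at most $3\epsilon_n\|Y\|$ on $\overline\D$. By \eqref{eq:normbound} and Lemma~\ref{lem:Lambda},
\begin{equation}\label{eq:contraction}
\|T_nW-T_nV\|\le(\kappa+3C_0\epsilon_n)\,\|W-V\|,\qquad V,W\in\V_n.
\end{equation}
Choose $n_0$ so that $\kappa+3C_0\epsilon_n\le\kappa':=(1+\kappa)/2$ for $n\ge n_0$. This choice does not depend on $p$.

Let $n\ge n_0$. By \eqref{eq:fixed}, two critical pairs of degree $n$ give two fixed points of $T_n$. These lie in $\V_n$ by Lemma~\ref{lem:interlace}, and by \eqref{eq:contraction} they differ by a constant. By \eqref{eq:fixed} again, the two pairs coincide. The existence of a critical pair and the assertion about best approximants follow from Proposition~\ref{prop:char}. \qed

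\medskip
For $n\ge n_0$ we write from now on
\[
V_n=\gamma\log\varphi_n-2\log\wt q_n,\qquad B_n=q_n/\wt q_n.
\]

\subsection{Proof of Corollary~\ref{cor:algo}}

1) By \eqref{eq:duality}, the worst-case error of the formula is the distance from $f-\sum A_j/(z-\xi_j)$ to $H^p$, and this distance is attained. It is at least $\Delta_n$. Equality holds exactly when $\sum A_j/(z-\xi_j)$ is the polar part of a best approximant. By Theorem~\ref{thm:unique} and Proposition~\ref{prop:char}, there is exactly one such polar part, and it has $n$ simple poles at the zeros of $q_n$.

2) Here $\gamma=0$. The functions $W_k=-2\log\wt Q_k$ satisfy $W_{k+1}=T_nW_k$, so $W_k\in\V_n$ for $k\ge1$. Moreover, $\|W_1-V_n\|\le4nA$. If $n$ is so large that $3C_0\epsilon_n\le\varepsilon$, then \eqref{eq:contraction} gives
\[
\|W_{k-1}-V_n\|\le4nA(\kappa+\varepsilon)^{k-2},\qquad k\ge2.
\]
Since $Q_k=\pi_n[W_{k-1}]$ and $q_n=\pi_n[V_n]$, the estimate follows from \eqref{eq:varpi}. \qed

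\section{Ratio asymptotics}\label{sec:ratio}

\subsection{Main ideas}

We follow the scheme of \cite{ALR,LL}. The polynomials $q_n$ and $q_{n+1}$ are orthogonal with respect to different weights, so we factor their ratio as
\begin{equation}\label{eq:factor}
\frac{q_{n+1}}{q_n}=\frac{\pi_{n+1}[V_{n+1}]}{\pi_n[V_{n+1}]}\cdot\frac{\pi_n[V_{n+1}]}{\pi_n[V_n]}.
\end{equation}
In the first factor only the degree changes, and in the second only the weight. Interlacing, together with \eqref{eq:contraction}, bounds the change of weight. Every limit of \eqref{eq:factor} is then $\psi$ times a Szeg\H{o} function, and the weight of that Szeg\H{o} function is expressed through the limit itself. The resulting boundary value problem determines the limit.

\subsection{Boundary value problem for the limit functions}

For a function $H$ analytic in $\C\setminus F$ with $H(z)/z\to1$ at infinity, we write $\wt H(z)=zH(1/z)$.

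\begin{lemma}\label{lem:bvp}
Every sequence of indices has a subsequence along which
\[
\frac{q_{n+1}}{q_n}\to H\quad\text{in }\C\setminus F,\qquad\frac{M_{n+1}[V_{n+1}]}{M_n[V_n]}\to\varrho^2.
\]
Here $\varrho>0$, and $H$ has the following properties:
\begin{itemize}
\item[i)] $H$ is analytic and has no zeros in $\C\setminus F$, $H=H^\#$, and $H(z)/z\to1$ at infinity;
\item[ii)] $|H(z)/\wt H(z)|\to\varrho$ as $z$ tends to any point of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interlace}, both $V_n$ and $V_{n+1}$ lie in $\V_n$. The same lemma and \eqref{eq:contraction} give
\[
\|V_{n+1}-V_n\|\le\|T_{n+1}V_{n+1}-T_nV_{n+1}\|+\|T_nV_{n+1}-T_nV_n\|\le4A+\kappa'\|V_{n+1}-V_n\|.
\]
Hence $\|V_{n+1}-V_n\|\le4A/(1-\kappa')$.

Pass to a subsequence along which $V_{n+1}-V_n$, after subtraction of suitable constants, converges uniformly on $F$ to a function $Y$. By \eqref{eq:factor}, \eqref{eq:as1} and \eqref{eq:varpi},
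\begin{equation}\label{eq:H}
\frac{q_{n+1}}{q_n}\to H:=\psi\,\exp\Big(-\frac{S[Y]-S[Y](\infty)}2\Big).
\end{equation}
This function satisfies i).

By the maximum principle, $\wt q_{n+1}/\wt q_n\to\wt H$ uniformly on $\overline\D$. By \eqref{eq:philimit}, $\varphi_{n+1}/\varphi_n\to1$ there. Hence $V_{n+1}-V_n\to-2\log\wt H$ uniformly on $F$. Adding a constant to $Y$ does not affect \eqref{eq:H}, so we may take $Y=-2\log\wt H$.

Now let $z\to x\in F$ in \eqref{eq:H}. We obtain
\[
\Big|\frac{H(z)}{\wt H(z)}\Big|^2\to\alpha^2\exp\Big(-Y(x)+\int Y\,d\omega\Big)\,e^{Y(x)}=\alpha^2\exp\int Y\,d\omega=:\varrho^2.
\]
Finally, by \eqref{eq:as1} and \eqref{eq:varM},
\[
\frac{M_{n+1}[V_{n+1}]}{M_n[V_n]}=\frac{M_{n+1}[V_{n+1}]}{M_n[V_{n+1}]}\cdot\frac{M_n[V_{n+1}]}{M_n[V_n]}\to\alpha^2\exp\int Y\,d\omega=\varrho^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bvpunique}
If $H$ and $\varrho>0$ satisfy {\rm i)} and {\rm ii)}, then $H=G$ and $\varrho=r$.
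\end{lemma}

\begin{proof}
The function $\log|H/\wt H|$ is harmonic in $\D\setminus F$. It vanishes on $\T$ and has the constant boundary value $\log\varrho$ on $F$. It is therefore a multiple of $\log|\Phi|$.

Both $H/\wt H$ and $\Phi$ have winding number one along $\T$, and both equal $1$ at $z=1$. Hence $H/\wt H=\Phi$ and $\varrho=r$. By \eqref{eq:G}, $H/G=\wt H/\wt G$ near $\T$. The left-hand side is analytic in $\Cbar\setminus F$, and the right-hand side is analytic in $\D$. By Liouville's theorem, $H/G\equiv1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}

Lemmas~\ref{lem:bvp} and \ref{lem:bvpunique} give \eqref{eq:ratioq} and $M_{n+1}[V_{n+1}]/M_n[V_n]\to r^2$ along the full sequence. By \eqref{eq:errnorm},
\[
\Delta_n=M_n[V_n]\,\|\varphi_n\|_2^{2/p},
\]
and $\|\varphi_n\|_2\to\|\varphi_\infty\|_2$ by \eqref{eq:philimit}. This proves \eqref{eq:ratioDelta}.

By \eqref{eq:ratioq} and \eqref{eq:G}, $B_{n+1}/B_n\to\Phi$ in $\overline\D\setminus F$. By \eqref{eq:as2}, $\varphi_n(1/z)/z\to1/D(z)$ in $\C\setminus F$, and this limit has no zeros. Formula \eqref{eq:ratioerr} now follows from \eqref{eq:error}. \qed

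\subsection{Proof of Corollary~\ref{cor:rational}}

For $p=\infty$ we have $\lambda_n=\Delta_n$ by \cite{AAK}, which gives 1). In 2), the error lies between $\Delta_n$ and $(1+C\delta^n)\Delta_n$ by Lemma~\ref{lem:CF}.

We turn to 3) and take $p=\infty$. Let $\chi$ map $\D$ conformally onto $\Cbar\setminus E$, with $\chi=\chi^\#$ and with a pole of positive residue at $0$. Then $F=\chi^{-1}(J)$ is an interval in $(-1,1)\setminus\{0\}$ on which $\chi'<0$. Its modulus $r$ is the one in the statement. Let $\mu$ be the image of $\sigma$ under $\chi^{-1}$, divided by $|\chi'|$. It satisfies \eqref{eq:R}. By \eqref{eq:ratioDelta}, it suffices to show that $\rho_n/\Delta_n$ has a finite positive limit.

\smallskip
\noindent Case 1) $E$ is a closed domain. Choose $t\in(1,1/s)$ such that $\chi$ is univalent in a neighborhood of $\{|z|\le t\}$. For $x\in F$, the function
\[
\frac1{\chi(z)-\chi(x)}-\frac1{\chi'(x)(z-x)}
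\]
is analytic in $z$ in that neighborhood. Hence $\widehat\sigma\circ\chi=U-f$, with $U$ analytic there. If $R$ is rational of degree at most $n$ without poles on $E$, then $U-R\circ\chi\in H^\infty_n$. Thus $\rho_n\ge\Delta_n$.

For the opposite estimate, let $\Gamma=\chi(\{|z|=t\})$, a curve in the interior of $E$. On and outside $\Gamma$ write
\[
(U-g_n)\circ\chi^{-1}=R+L,
\]
where $R$ is rational of degree $n$ with poles on $J$, and $L$ is analytic and vanishes at infinity. Then
\[
\widehat\sigma-R=L-(f-g_n)\circ\chi^{-1}.
\]
The left-hand side is analytic on and inside $\Gamma$. Hence, outside $\Gamma$, the function $L$ is up to sign the Cauchy integral of $(f-g_n)\circ\chi^{-1}$ over $\Gamma$. By Lemma~\ref{lem:CF}, $L=O(\delta^n\Delta_n)$ on $\partial E$. The maximum principle gives $\rho_n\le(1+O(\delta^n))\Delta_n$.

\smallskip
\noindent Case 2) $E$ is an interval. We argue as in \cite{TG}. We may take $E=[-1,1]$ and $\chi(z)=(z+1/z)/2$. Then
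\[
\frac1{\chi(z)-\chi(x)}=-\frac{2x}{1-x^2}-\frac1{|\chi'(x)|}\Big(\frac1{z-x}+\frac1{z^{-1}-x}\Big).
\]
Hence $\widehat\sigma(\chi(z))=U-f(z)-f(1/z)$ with a real constant $U$. Let $\Pi_n$ be the polar part of $g_n$. Define a real rational function $R$ of degree $n$, with poles on $J$, by
\[
R(\chi(z))=U-\Pi_n(z)-\Pi_n(1/z).
\]
By Lemma~\ref{lem:CF},
\[
(\widehat\sigma-R)\circ\chi=-2\RE(f-g_n)+O(\delta^n\Delta_n)\qquad\text{on }\T.
\]

By \eqref{eq:error} and \eqref{eq:Mbound}, $f-g_n$ has constant modulus $\Delta_n$ on $\T$ and winding number $-(2n+1)$. It is also symmetric under conjugation. Its real part therefore takes the values $\pm\Delta_n$ alternately at $2n+2$ points of the closed upper semicircle.

So $\widehat\sigma-R$ alternates at $2n+2$ points of $E$ with amplitude $2\Delta_n(1+O(\delta^n))$, and its maximum modulus on $E$ has the same form. Suppose that a real rational function $R^*$ of degree at most $n$ had an error smaller than all these amplitudes. Then $R^*-R$ would change sign $2n+1$ times, although its degree is at most $2n$. Hence $\rho_n=2\Delta_n(1+O(\delta^n))$. \qed

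\subsection{Proof of Corollary~\ref{cor:relative}}

Put $\mu_t=e^{tu}\mu$ and $L_n(t)=\log\Delta_n(\mu_t)$. By \eqref{eq:minB} and the monotonicity of $N$, the function $L_n$ is Lipschitz with constant $\sup_F|u|$.

Let $t$ be a point where $L_n$ is differentiable, and let $B$ be a minimizer in \eqref{eq:minB} for $\mu_t$, with critical pair $(q,\varphi)$. The function $t'\mapsto\log N(B^2\mu_{t'})$ lies above $L_n$ and touches it at $t$. By Lemma~\ref{lem:N}, part 2), and Proposition~\ref{prop:char},
\[
L_n'(t)=\frac{\int u\,\varphi\,B^2\varphi^\gamma\,d\mu_t}{\int\varphi\,B^2\varphi^\gamma\,d\mu_t}.
\]
Each $\mu_t$ satisfies \eqref{eq:R}. By \eqref{eq:as2} and \eqref{eq:philimit}, for almost every $t$,
\[
L_n'(t)\to\frac{\int u\,\varphi_\infty\,d\omega}{\int\varphi_\infty\,d\omega}=\int u\,d\omega_*.
\]
Integration over $0\le t\le1$ and dominated convergence complete the proof. \qed

\end{document}
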